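# Exact side conditions and completeness for Kleisli simulations of infinite traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Urabe and Hasuo proved that backward Kleisli simulations are sound for infinitary trace inclusion if they are total and, in the nondeterministic case, image-finite. We replace these hypotheses by a weaker condition, admissibility. One admissible backward simulation followed by one forward simulation proves every valid inclusion, whereas even arbitrary finite chains of the earlier rules are incomplete. For probabilistic systems, admissibility is necessary and sufficient for soundness, over arbitrary measurable alphabets. For nondeterministic systems it is a compactness condition, necessary and sufficient for lifting acyclic run graphs. We also determine exactly which forward and backward simulations are sound for probabilistic parity tree automata. For finite automata this criterion is decidable in polynomial time.

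## 1. Introduction

### 1.1 Setting

Let $T$ be the powerset monad $\mathcal P$, the sub-Giry monad $\mathcal G$, the subdistribution monad $\mathcal D$, or the lift monad $\mathcal L$. The base category is $\mathbf{Meas}$ for $\mathcal G$ and $\mathbf{Sets}$ otherwise. Kleisli arrows $q:X\rightsquigarrow Y$ are, respectively, relations, subprobability kernels, discrete subprobability kernels and partial functions. We write $\odot$ for composition, $\sqsubseteq$ for the pointwise order, and $J$ for the embedding of functions. For $T\ne\mathcal P$, let $|q|(x)$ be the total mass of $q(x)$. A partial function has mass $1$ where it is defined and $0$ elsewhere.

Every polynomial functor in the sense of [1] can be written as
$$FX=\coprod_{n\ge0}\Sigma_n\times X^n .$$
For $T=\mathcal G$ we allow arbitrary measurable spaces $\Sigma_n$. We speak of *words* when $\Sigma_n=\emptyset$ for $n\ge2$. The lifting $\overline Fq$ sends $(a,x_1,\dots,x_n)$ to $\{a\}\times\prod_i q(x_i)$ or to $\delta_a\otimes\bigotimes_i q(x_i)$, as appropriate. The final coalgebra $\zeta:Z\to FZ$ consists of the finite and infinite $\Sigma$-trees. Their nodes are words over $\mathbb N=\{1,2,\dots\}$.

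A *system* is a triple $\mathcal X=(X,s,c)$ with $s:1\rightsquigarrow X$ and $c:X\rightsquigarrow FX$. Its trace map $\mathrm{tr}_c:X\rightsquigarrow Z$ is the greatest fixed point of
$$\Phi_c(u)=J\zeta^{-1}\odot\overline Fu\odot c ,$$
as in [1, 4, 5]. Put $\mathrm{Tr}(\mathcal X)=\mathrm{tr}_c\odot s$.

Let $\mathcal Y=(Y,t,d)$ be a second system. There are two kinds of simulation from $\mathcal X$ to $\mathcal Y$ [3].

* A *forward simulation* is $f:Y\rightsquigarrow X$ with $s\sqsubseteq f\odot t$ and $c\odot f\sqsubseteq\overline Ff\odot d$. It is *sound* if $\mathrm{tr}_c\odot f\sqsubseteq\mathrm{tr}_d$.
* A *backward simulation* is $b:X\rightsquigarrow Y$ with $b\odot s\sqsubseteq t$ and $\overline Fb\odot c\sqsubseteq d\odot b$. It is *sound* if $\mathrm{tr}_c\sqsubseteq\mathrm{tr}_d\odot b$.

Soundness means precisely that $\mathrm{Tr}(\mathcal X)\sqsubseteq\mathrm{Tr}(\mathcal Y)$ for all initial arrows $s,t$ for which the given arrow is a simulation.

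The *forward partial execution* (FPE) of $\mathcal Y$ is $\mathcal Y_{\rm FPE}=(FY,d\odot t,\overline Fd)$. The arrow $d$ is a forward simulation from $\mathcal Y_{\rm FPE}$ to $\mathcal Y$.

### 1.2 Previous results

Extending work of Lynch and Vaandrager [2], Urabe and Hasuo [1] proved that forward simulations are sound for $\mathcal P$, $\mathcal G$ and $\mathcal L$. They proved that a backward simulation is sound under these conditions:

* for $\mathcal P$, every $b(x)$ is nonempty and finite (*TIF*);
* for $\mathcal G$ and $\mathcal L$, $|b|=1$ (*total*).

Their results for $\mathcal G$ require standard Borel alphabets. They showed that FPE preserves these backward simulations when $d$ is itself TIF or total. They also showed that their axiomatic constructions do not apply to $\mathcal D$ [1, §5.5].

Hasuo [3] proved soundness and completeness results for *finite* traces. For nondeterministic infinite words, Abadi and Lamport [6] proved completeness of auxiliary variables under hypotheses that include finite invisible nondeterminism. Hesselink [7] and Lamport and Merz [8] removed this finiteness hypothesis by using special kinds of auxiliary variable. Cîrstea et al. [11] gave a complete axiomatisation of infinite trace *equivalence* for finite probabilistic word systems.

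For probabilistic Büchi and parity automata, Urabe, Shimizu and Hasuo [9] gave a trace semantics. The strongest simulation theorem I know in that setting is [10]. It gives a sufficient condition for *forward* simulations of *Büchi word* automata, with the simulating automaton finite.

### 1.3 New results

For $T=\mathcal P$, write $x\to a(x_1,\dots,x_n)$ when $(a,x_1,\dots,x_n)\in c(x)$. A state $x$ is *live* if $\mathrm{tr}_c(x)\neq\emptyset$. A transition is *live* if all its targets are live. Thus a state is live exactly when it is the source of a live transition.

**Definition.** For $T\neq\mathcal P$, a backward simulation $b$ is *admissible* if
$$|b|\ge|\mathrm{tr}_c|.$$
For $T=\mathcal P$, it is *admissible* if it has a *compact witness*. This consists of

* a nonempty compact Hausdorff space $K_x$ and an arbitrary function $\pi_x:K_x\to b(x)$, for each live state $x$;
* a closed set $R_\tau\subseteq K_x\times\prod_iK_{x_i}$, for each live transition $\tau=(x\to a(x_1,\dots,x_n))$.

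These must satisfy:

* **(W1)** For all $(k_1,\dots,k_n)\in\prod_iK_{x_i}$ there is $k$ with $(k,k_1,\dots,k_n)\in R_\tau$.
* **(W2)** If $(k,k_1,\dots,k_n)\in R_\tau$, then $\pi_x(k)\to a(\pi_{x_1}(k_1),\dots,\pi_{x_n}(k_n))$ in $\mathcal Y$.

Total backward simulations are clearly admissible. So are TIF ones: take $K_x=b(x)$ discrete, $\pi_x=\mathrm{id}$, and let $R_\tau$ contain all tuples allowed by (W2).

**Theorem A.** *Let $T\in\{\mathcal P,\mathcal G,\mathcal D,\mathcal L\}$ and let $F$ be polynomial. There are no restrictions on alphabets, state spaces or branching.*

1. **Soundness.** *Trace maps exist. All forward simulations and all admissible backward simulations are sound.*
2. **Exactness.** *For $T\ne\mathcal P$, a backward simulation is sound if and only if it is admissible. For $T=\mathcal P$, it is admissible if and only if it lifts every acyclic run graph (§2). For nondeterministic words, this holds if and only if it lifts every run.*
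3. **Completeness.** *Every $\mathcal X$ has an admissible backward simulation to a system $\mathcal U$ such that, for every $\mathcal Y$,*
$$\mathrm{Tr}(\mathcal X)\sqsubseteq\mathrm{Tr}(\mathcal Y)\iff\text{there is a forward simulation from }\mathcal U\text{ to }\mathcal Y .$$
4. **Adequacy of FPE.** *If $b$ is admissible from $\mathcal X$ to $\mathcal Y$, then $d\odot b$ is admissible from $\mathcal X$ to $\mathcal Y_{\rm FPE}$. No hypothesis on $d$ is needed.*
5. **Strictness.** *For $T\in\{\mathcal P,\mathcal G,\mathcal D\}$, some inclusion has an admissible backward simulation but cannot be proved by any finite chain of forward simulations, TIF (respectively total) backward simulations and FPE steps.*

The second theorem concerns $T=\mathcal G$ with acceptance conditions, defined in §3.2. These include Büchi conditions on arbitrary measurable state spaces and parity conditions on countable ones. Let $u:X\rightsquigarrow Z$ and $u':Y\rightsquigarrow Z$ be the accepted languages, and let $h=|u|$ and $h'=|u'|$ be the acceptance probabilities. Soundness is now defined with $u,u'$ in place of $\mathrm{tr}_c,\mathrm{tr}_d$. For a kernel $q$ and a function $g$, write $(qg)(x)=\int g\,dq(x)$. Countable state spaces are taken to be discrete.

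**Theorem B.** *Let $b$ be a backward simulation and $f$ a forward simulation.*

1. *$b$ is sound if and only if $1-bh'\le C(1-h)$ for some constant $C$. If $X$ is finite, this is equivalent to*
$$h(x)=1\ \Longrightarrow\ b(x)\{h'=1\}=1\qquad(x\in X).$$
2. *$f$ is sound if and only if $fh\le(h')^r$ for some real $r>0$. If $Y$ is finite, this is equivalent to*
$$h'(y)=0\Rightarrow f(y)\{h>0\}=0\quad\text{and}\quad h'(y)<1\Rightarrow f(y)\{h=1\}<1\qquad(y\in Y).$$
3. *For finite parity tree automata with rational data, soundness of a given rational simulation is decidable in polynomial time. For words, so is the existence of a sound forward or backward simulation.*

Complete methods for nondeterministic words were already known, as noted above. To my knowledge, the compactness condition and its converse are new even for words. So are the completeness of Kleisli simulations for infinitary tree traces and the exact probabilistic criteria. The system $\mathcal U$ is generally uncountable, so A(3) is not a decision procedure. We do not treat nondeterministic acceptance conditions.

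## 2. Nondeterministic systems

Let $T=\mathcal P$. A *run graph* of $c$ is a triple $(V,e,\xi)$ of a set and functions $e:V\to FV$ and $\xi:V\to X$ such that
$$F\xi(e(v))\in c(\xi(v))\qquad(v\in V).$$
If $e(v)=(a,v_1,\dots,v_n)$, the $v_i$ are the *children* of $v$. The graph is *acyclic* if no vertex is a proper descendant of itself. Infinite paths and shared descendants are allowed. A *run* on a tree $z$ is a run graph whose vertices are the nodes of $z$, with $e(v)=(z(v),v1,\dots,vn)$.

We use the following facts from [1, §4]. The map $\mathrm{tr}_c$ exists, $\mathrm{tr}_c(x)$ is the set of trees having a run from $x$, and forward simulations are sound. In particular, each vertex $v$ of a run graph unfolds to a tree $z_v\in\mathrm{tr}_c(\xi(v))$. Hence run graphs use only live states and transitions.

We say that $b$ *lifts* $(V,e,\xi)$ if there is $\eta:V\to Y$ such that $(V,e,\eta)$ is a run graph of $d$ and $\eta(v)\in b(\xi(v))$ for all $v$.

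### 2.1 A compact acyclic run graph

**Lemma 1.** *There is an acyclic run graph $(A,e,\xi)$ of $c$ with the following properties.*

* *For live $x$, the fibre $A_x=\xi^{-1}(x)$ is a nonempty compact Hausdorff space.*
* *For each live $\tau=(x\to a(x_1,\dots,x_n))$ there is a continuous map $m_\tau:\prod_iA_{x_i}\to A_x$ with*
$$e(m_\tau(\alpha_1,\dots,\alpha_n))=(a,\alpha_1,\dots,\alpha_n).$$

*Proof.* If no state is live, take $A=\emptyset$. Otherwise let $\Delta$ be the set of live transitions, and fix $\tau_0\in\Delta$. Make every point other than $\tau_0$ isolated, and let the neighbourhoods of $\tau_0$ be the cofinite sets containing it. Then $\Delta$ is compact Hausdorff.

For each live $x$, fix a live transition $\tau_x$ with source $x$. Let $\mathbb T=\mathbb R/\mathbb Z$ and fix an irrational $\theta$. Let $A$ be the union, over live $x$, of
$$A_x=\{x\}\times\Delta^{\mathbb N^*}\times\mathbb T^{\mathbb N^\omega}.$$
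By Tychonoff's theorem, $A_x$ is compact Hausdorff in the product topology.

Given $\alpha=(x,p,\varphi)$, select the transition $p(\varepsilon)$ if its source is $x$, and $\tau_x$ otherwise. If the selected transition is $x\to a(x_1,\dots,x_n)$, put $e(\alpha)=(a,\alpha_1,\dots,\alpha_n)$, where $\alpha_i=(x_i,p_i,\varphi_i)$ and
$$p_i(w)=p(iw),\qquad \varphi_i(\rho)=\varphi(i\rho)+\theta .$$
This defines a run graph.

Define $m_\tau(\alpha_1,\dots,\alpha_n)=(x,p,\varphi)$ as follows. Put $p(\varepsilon)=\tau$. For $i\le n$, put $p(iw)=p_i(w)$ and $\varphi(i\rho)=\varphi_i(\rho)-\theta$. For $i>n$, put $p(iw)=\tau_0$ and $\varphi(i\rho)=0$. Every coordinate of $m_\tau$ is continuous, and the required identity holds.

Finally, the descendant of $(x,p,\varphi)$ at address $w$ has third component $\rho\mapsto\varphi(w\rho)+|w|\theta$. Suppose this equals $\varphi$ for a nonempty $w$. Evaluating at $\rho=www\cdots$ gives $|w|\theta=0$ in $\mathbb T$, a contradiction. So the graph is acyclic. ∎

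The component $p$ is a tree version of the prophecy sequences of [8]; compare also [7]. The component $\varphi$ removes all cycles while preserving compactness.

### 2.2 Compactness is equivalent to lifting

**Theorem 2.** *For a backward simulation $b$, the following are equivalent:*

* (i) *$b$ has a compact witness;*
* (ii) *$b$ lifts every acyclic run graph.*

*For words, they are also equivalent to:*

* (iii) *$b$ lifts every run.*

*Proof.* (i)⇒(ii). This is a standard compactness argument. Let $(V,e,\xi)$ be acyclic and put $K=\prod_{v\in V}K_{\xi(v)}$. For $v$ with $e(v)=(a,v_1,\dots,v_n)$, let $\tau(v)$ be the transition used at $v$. The set
$$C_v=\{\kappa\in K:(\kappa_v,\kappa_{v_1},\dots,\kappa_{v_n})\in R_{\tau(v)}\}$$
is closed.

Let $W\subseteq V$ be finite. By acyclicity we can list $W$ so that each vertex follows its children in $W$. Choose the coordinates outside $W$ arbitrarily, then choose those in $W$ in the listed order using (W1). This gives a point of $\bigcap_{v\in W}C_v$. By compactness there is $\kappa\in\bigcap_{v\in V}C_v$. By (W2), $\eta(v)=\pi_{\xi(v)}(\kappa_v)$ is a lifting.

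(ii)⇒(i). Let $\eta$ lift the graph of Lemma 1. Take $K_x=A_x$, $\pi_x=\eta|_{A_x}$ and
$$R_\tau=\{(m_\tau(\vec\alpha),\vec\alpha):\vec\alpha\in\textstyle\prod_iA_{x_i}\}.$$
This set is closed because $m_\tau$ is continuous and $A_x$ is Hausdorff. Condition (W1) is immediate. Condition (W2) holds because $(A,e,\eta)$ is a run graph of $d$.

(ii)⇒(iii) is trivial.

(iii)⇒(ii) for words. Each vertex has at most one child. So having a common descendant, with each vertex counted as its own descendant, is an equivalence relation. Its classes are closed under children, and we lift each class separately.

Choose a vertex in the class. By acyclicity its descendants form a run, which we lift by (iii). Every other vertex $v$ in the class reaches this run in finitely many steps. Define $\eta(v)$ by induction on that distance. If $e(v)=(a,v')$ and $\eta(v')\in b(\xi(v'))$ is already defined, then
$$(a,\eta(v'))\in(\overline Fb\odot c)(\xi(v))\subseteq(d\odot b)(\xi(v)).$$
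So we can choose $\eta(v)\in b(\xi(v))$ with $\eta(v)\to a(\eta(v'))$. ∎

Thus, for words, every side condition that guarantees lifting of runs implies admissibility.

### 2.3 Proof of Theorem A(1)–(4) for $\mathcal P$

Part (2) is Theorem 2. For (1), a run from $x$ lifts to a run on the same tree from a state in $b(x)$. Hence $\mathrm{tr}_c\sqsubseteq\mathrm{tr}_d\odot b$.

For (3), take $\mathcal U=(A,\xi^{-1}(s),Je)$, viewing $s$ as a subset of $X$. Put $b(x)=\xi^{-1}(x)$. The initial condition for a backward simulation holds with equality. If $\tau=(x\to a(x_1,\dots,x_n))$ and $\alpha_i\in b(x_i)$ for all $i$, then $\tau$ is live and
$$(a,\vec\alpha)=e(m_\tau(\vec\alpha))\in(Je\odot b)(x).$$
So $b$ is a backward simulation. The spaces $A_x$, the identity maps and the graphs of the $m_\tau$ form a compact witness.

Suppose $\mathrm{Tr}(\mathcal X)\subseteq\mathrm{Tr}(\mathcal Y)$, and define
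$$f(y)=\{\alpha\in A:z_\alpha\in\mathrm{tr}_d(y)\}.$$
If $\alpha$ is initial, then $z_\alpha\in\mathrm{Tr}(\mathcal X)$, so $\alpha\in f(y)$ for some initial $y$. If $\alpha\in f(y)$ and $e(\alpha)=(a,\alpha_1,\dots,\alpha_n)$, then $a(z_{\alpha_1},\dots,z_{\alpha_n})\in\mathrm{tr}_d(y)$. Hence there is a transition $y\to a(y_1,\dots,y_n)$ with $\alpha_i\in f(y_i)$ for all $i$. Thus $f$ is a forward simulation from $\mathcal U$ to $\mathcal Y$. The converse implication follows from (1).

For (4), $d\odot b$ is a backward simulation to $\mathcal Y_{\rm FPE}$, for any $T$, because
$$d\odot b\odot s\sqsubseteq d\odot t,\qquad \overline F(d\odot b)\odot c\sqsubseteq\overline Fd\odot(d\odot b).\tag{1}$$
Let $\eta$ be a lifting along $b$ of an acyclic run graph $(V,e,\xi)$. Put $\eta'=F\eta\circ e$. Then $\eta'(v)\in d(\eta(v))\subseteq(d\odot b)(\xi(v))$. If $e(v)=(a,v_1,\dots,v_n)$, then
$$(a,\eta'(v_1),\dots,\eta'(v_n))\in\{a\}\times\prod_id(\eta(v_i))=\overline Fd(\eta'(v)).$$
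So $\eta'$ is a lifting along $d\odot b$, and Theorem 2 applies. ∎

*Remark.* For $\mathcal P$, soundness alone does not imply admissibility. Let $\mathcal X$ be a single loop at $x$, and let $\mathcal Y$ be $\cdots\to y_1\to y_0\to y_*\to y_*$, over one letter and with all states initial. Then $b(x)=\{y_0,y_1,\dots\}$ is a sound backward simulation that lifts no run.

## 3. Probabilistic systems

Until §3.4, let $T=\mathcal G$. Define the truncations $\gamma_j:Z\to F^j1$ by $\gamma_0={!}$ and $\gamma_{j+1}=F\gamma_j\circ\zeta$. The σ-algebras $\sigma(\gamma_j)$ increase with $j$, and we give $Z$ the σ-algebra they generate.

The maps $F\gamma_j$ generate the σ-algebra of $FZ$, so $\zeta$ is a measurable isomorphism. The unfolding map of a measurable $F$-coalgebra is measurable, because its composites with the $\gamma_j$ are measurable by induction. So $Z$ is final for arbitrary measurable alphabets.

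### 3.1 Reduction to total masses

For measurable $g:X\to[0,1]$, define
$$\Psi_cg(x)=\int\prod_{i=1}^ng(x_i)\ c(x)\big(d(a,x_1,\dots,x_n)\big).$$
This operator is monotone, and $|\Phi_cu|=\Psi_c|u|$.

Integrating such products against the simulation inequalities gives, for backward $b$ and forward $f$,
$$\Psi_c(bg)\le b\,\Psi_dg,\qquad f\,\Psi_cg\le\Psi_d(fg).\tag{2}$$
Here $g$ is defined on $Y$ in the first inequality and on $X$ in the second. By induction,
$$\Psi_c^j|b|\le b\,\Psi_d^j1,\qquad f\,\Psi_c^j1\le\Psi_d^j1.\tag{3}$$

The next lemma isolates the argument along the final sequence used in [1, §5], which builds on [5].

**Lemma 3.** *If $u\sqsubseteq\Phi_cu$, $\Phi_cw\sqsubseteq w$ and $|u|\le|w|$, then $u\sqsubseteq w$.*

*Proof.* Put $u_j=J\gamma_j\odot u$ and $w_j=J\gamma_j\odot w$. The mass hypothesis says $u_0\sqsubseteq w_0$. If $u_j\sqsubseteq w_j$, then
$$u_{j+1}\sqsubseteq J\gamma_{j+1}\odot\Phi_cu=\overline Fu_j\odot c\sqsubseteq\overline Fw_j\odot c=J\gamma_{j+1}\odot\Phi_cw\sqsubseteq w_{j+1}.$$
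So $u(x)\le w(x)$ on the algebra $\bigcup_j\sigma(\gamma_j)$. The sets on which this inequality holds form a monotone class, so they include all measurable sets. ∎

**Corollary 4.** *Let $u,u'$ be fixed points of $\Phi_c,\Phi_d$. For a backward simulation $b$ and a forward simulation $f$,*
$$u\sqsubseteq u'\odot b\iff|u|\le b|u'|,\qquad u\odot f\sqsubseteq u'\iff f|u|\le|u'|.$$

*Proof.* Necessity follows by taking masses. The simulation inequalities give $\Phi_c(u'\odot b)\sqsubseteq u'\odot b$ and $u\odot f\sqsubseteq\Phi_d(u\odot f)$. Sufficiency therefore follows from Lemma 3. ∎

### 3.2 Random runs and acceptance conditions

Let $\Omega=(FX+\{\dagger,*\})^{\mathbb N^*}$, where $\dagger$ means "abort" and $*$ means "absent". Put $\hat c(x)=c(x)+(1-|c|(x))\delta_\dagger$. Enumerate $\mathbb N^*$ so that each word follows its proper prefixes. Starting from $x$, sample $\omega\in\Omega$ in this order:

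* $\omega(\varepsilon)$ has law $\hat c(x)$;
* if $\omega(v)=(a,x_1,\dots,x_n)$ and $i\le n$, then $\omega(vi)$ has law $\hat c(x_i)$;
* otherwise $\omega(vi)=*$.

The Ionescu-Tulcea theorem [13] says that such a sequence of probability kernels, on arbitrary measurable spaces, determines a unique law on the countable product. We obtain a probability kernel $x\mapsto P_x$.

Write $\omega|_v$ for the configuration $w\mapsto\omega(vw)$. Let $\mathcal F_j$ be generated by the coordinates of depth less than $j$. If none of these is $\dagger$, they almost surely determine a finite list of states at depth $j$, called *generation $j$*. Generation $0$ is $(x)$. Given $\mathcal F_j$, the configurations at the nodes of generation $j$ are independent, with laws $P_{x'}$ for the corresponding states $x'$. This *branching property* follows by comparing finite-dimensional distributions.

Let $\mathrm{Run}\subseteq\Omega$ be defined by three conditions: no coordinate is $\dagger$; the root is not $*$; and $\omega(vi)\ne*$ exactly when $\omega(v)\in FX$ has arity at least $i$. This set is measurable, and almost surely it coincides with the event that no $\dagger$ occurs. Erasing the states gives a measurable map $\mathrm{out}:\mathrm{Run}\to Z$.

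**Definition.** An *acceptance condition* is a universally measurable set $E\subseteq\mathrm{Run}$ with these properties:

* a run $\omega$ whose root has arity $n$ lies in $E$ if and only if $\omega|_1,\dots,\omega|_n\in E$;
* $u_E(x)(B)=P_x(E\cap\mathrm{out}^{-1}B)$ is measurable in $x$ for each measurable $B\subseteq Z$.

The kernel $u_E$ is the *accepted language*. The branching property at depth one gives $u_E=\Phi_cu_E$.

The set $\mathrm{Run}$ is an acceptance condition. So is the Büchi condition that every infinite branch visits a given measurable set of states infinitely often. Indeed, by König's lemma it says that, for each node, there is $j$ such that all paths of length $j$ from that node visit the set. This event is measurable.

For countable $X$, a parity condition on all infinite branches is also an acceptance condition. Its complement in $\mathrm{Run}$ is a measurable preimage of an analytic set of priority-labelled trees, and analytic sets are universally measurable [14, Theorem 21.10]. Measurability in $x$ is automatic.

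**Proposition 5.** *The trace map exists and equals $u_{\mathrm{Run}}$. Its mass is the decreasing limit $h_c=\lim_j\Psi_c^j1$.*

*Proof.* Let $M_j(g)$ be the product of $g$ over generation $j$, or $0$ if an abort occurs at depth less than $j$. The branching property gives $\mathbb E_x[M_{j+1}(g)\mid\mathcal F_j]=M_j(\Psi_cg)$. Hence
$$\mathbb E_xM_j(g)=\Psi_c^jg(x).\tag{4}$$
Taking $g=1$ shows that $\Psi_c^j1$ decreases to $|u_{\mathrm{Run}}|$. Any fixed point $u$ of $\Phi_c$ satisfies $|u|=\Psi_c^j|u|\le\Psi_c^j1$ for all $j$. So $u\sqsubseteq u_{\mathrm{Run}}$ by Lemma 3. ∎

### 3.3 Amplification and the exact condition

The next lemma turns estimates with an arbitrary constant into sharp ones.

**Lemma 6.** *Let $h=|u_E|$ for an acceptance condition $E$, and let $g:X\to[0,1]$ be measurable.*

1. *If $1-g\le C(1-h)$ for some constant $C$, then $\liminf_j\Psi_c^jg\ge h$.*
2. *If $g\le h^r$ for some $r>0$, then $\limsup_j\Psi_c^jg\le h$.*

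*Proof.* Iterating the first property of $E$ and using the branching property gives $P_x(E\mid\mathcal F_j)=M_j(h)$. Up to a null set, $E$ belongs to $\sigma(\bigcup_j\mathcal F_j)$. Lévy's zero–one law [13] therefore gives
$$M_j(h)\longrightarrow 1_E\qquad P_x\text{-almost surely}.$$

(1) On $E$ there are no aborts. With sums taken over generation $j$, almost surely on $E$,
$$1-M_j(g)\le\sum_{x'}(1-g(x'))\le C\sum_{x'}(1-h(x'))\le-C\log M_j(h)\longrightarrow0,$$
where we may assume $C>0$. Fatou's lemma and (4) give the claim.

(2) We have $M_j(g)\le M_j(h)^r\to1_E$ almost surely. Apply bounded convergence and (4). ∎

For finite parity processes, part (1) is closely related to a result of [12]: the acceptance probability equals the probability that every branch reaches an almost surely accepting state.

**Theorem 7.** *For a backward simulation $b$, the following are equivalent:*

* (i) $\mathrm{tr}_c\sqsubseteq\mathrm{tr}_d\odot b$;
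* (ii) $h_c\le|b|$;
* (iii) $1-|b|\le C(1-h_c)$ *for some constant $C$.*

*If $X$ is finite, they hold exactly when $|b|(x)=1$ for every $x$ from which no state $x'$ with $|c|(x')<1$ is reachable.*

*Proof.* If (i) holds, then $h_c\le bh_d\le|b|$. If (ii) holds, take $C=1$. If (iii) holds, then Lemma 6, (3) and bounded convergence give
$$h_c\le\liminf_j\Psi_c^j|b|\le\lim_jb\,\Psi_d^j1=bh_d .$$
Corollary 4 yields (i).

For finite $X$, condition (iii) says that $|b|=1$ wherever $h_c=1$. Finally, $h_c(x)=1$ exactly when no state that can abort is reachable from $x$. ∎

These conditions do not mention the transitions of $\mathcal Y$.

### 3.4 Proof of Theorem A(1)–(4) for $\mathcal G$, $\mathcal D$ and $\mathcal L$

**Parts (1) and (2) for $\mathcal G$.** Existence is Proposition 5, and the backward statements are Theorem 7. For a forward simulation, (3) gives $fh_c\le h_d$ in the limit, and Corollary 4 applies.

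**Parts (1) and (2) for $\mathcal D$.** Give $X$, $Y$ and the $\Sigma_n$ their discrete σ-algebras. Singletons in $FX$, $FY$ and $Z$ are then measurable. Discrete kernels become $\mathcal G$-arrows, and the simulation inequalities and fixed-point equations keep their meaning. We claim that
$$\mathrm{tr}^{\mathcal D}_c(x)(z)=\mathrm{tr}^{\mathcal G}_c(x)(\{z\}).\tag{5}$$
Evaluating the fixed-point equation at singletons shows that the right side is a $\mathcal D$-fixed point. Every $\mathcal D$-fixed point is a $\mathcal G$-fixed point, so it lies below $\mathrm{tr}^{\mathcal G}_c$ and hence below the right side. This proves existence and (5). Forward soundness follows from the $\mathcal G$ case by evaluating at singletons.

Let $b$ be admissible and put $u=\mathrm{tr}^{\mathcal D}_c$. By (3),
$$|u|=\Psi_c^j|u|\le\Psi_c^j|b|\le b\,\Psi_d^j1\longrightarrow bh_d .$$
Corollary 4 gives $u\sqsubseteq\mathrm{tr}^{\mathcal G}_d\odot b$. Evaluating at singletons gives $u\sqsubseteq\mathrm{tr}^{\mathcal D}_d\odot b$. Conversely, this last inequality implies $|u|\le|b|$.

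**Parts (1) and (2) for $\mathcal L$.** Partial functions are the $\{0,1\}$-valued $\mathcal D$-arrows, compatibly with $\odot$, $\sqsubseteq$ and $\overline F$. For such a $c$ the random run is deterministic. So $\mathrm{tr}^{\mathcal D}_c$ is itself a partial function, and it is therefore the greatest $\mathcal L$-fixed point. The claims follow from those for $\mathcal D$.

**Part (3).** We use the final-coalgebra argument that Hasuo [3] used for finite traces. Put $\mathcal U=(Z,\mathrm{Tr}(\mathcal X),J\zeta)$. The arrow $\mathrm{tr}_c$ is a backward simulation from $\mathcal X$ to $\mathcal U$, with equality in both conditions. It need not be total, but it is admissible by definition. If $\mathrm{Tr}(\mathcal X)\sqsubseteq\mathrm{Tr}(\mathcal Y)$, then $\mathrm{tr}_d$ is a forward simulation from $\mathcal U$ to $\mathcal Y$. The converse follows from part (1).

**Part (4).** By the inequalities (1), $d\odot b$ is a backward simulation. Soundness of $b$ gives
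$$\mathrm{tr}_c\sqsubseteq\mathrm{tr}_d\odot b=J\zeta^{-1}\odot\overline F\mathrm{tr}_d\odot(d\odot b).$$
Taking masses gives $|\mathrm{tr}_c|\le|d\odot b|$. ∎

## 4. Proof of Theorem B

The languages $u,u'$ are fixed points of $\Phi_c,\Phi_d$. Hence $\Psi_ch=h$ and $\Psi_dh'=h'$.

**(1)** Put $g=bh'$. By Corollary 4, $b$ is sound if and only if $h\le g$. This inequality gives the stated condition with $C=1$. Conversely, (2) gives $\Psi_cg\le g$. If $1-g\le C(1-h)$, then Lemma 6(1) yields
$$h\le\liminf_j\Psi_c^jg\le g .$$
For finite $X$, a suitable $C$ exists exactly when $g=1$ on $\{h=1\}$. Moreover, $g(x)=1$ exactly when $b(x)\{h'=1\}=1$.

**(2)** Put $g=fh$. By Corollary 4, $f$ is sound if and only if $g\le h'$. This is the stated condition with $r=1$. Conversely, (2) gives $g\le\Psi_dg$. If $g\le(h')^r$, then Lemma 6(2) yields
$$g\le\limsup_j\Psi_d^jg\le h' .$$
For $0<p<1$ we have $p^r<1$, and $p^r\to1$ as $r\downarrow0$. So, for finite $Y$, a suitable $r$ exists exactly when $g=0$ on $\{h'=0\}$ and $g<1$ on $\{h'<1\}$. Finally, $g(y)=0$ exactly when $f(y)\{h>0\}=0$, and $g(y)<1$ exactly when $f(y)\{h=1\}<1$.

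**(3)** We use the following theorem of Chen, Dräger and Kiefer [12, §§2–3]. Consider a branching process with finitely many types and rules, rational probabilities, and a priority on each type. The probability that all branches satisfy the parity condition can be compared with $0$ and with $1$ in polynomial time.

Their processes have neither leaves nor missing probability. To obtain this form, forget the letters, give each leaf an accepting sink as its child, and send missing probability to a rejecting sink. Thus the sets where $h$ and $h'$ equal $0$ or $1$ are computable in polynomial time. The finite criteria in (1) and (2) can then be checked directly.

For words, the simulation inequalities are linear in the entries of $b$ or $f$. The soundness criteria add linear equalities and, for $f$, strict linear inequalities. Replace each "$<1$" by "$\le1-\epsilon$" and maximise $\epsilon\le1$. A sound simulation exists exactly when this linear program is feasible with positive optimum. ∎

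*Example.* The second condition in B(2) cannot be omitted. Take one state that produces two copies of itself with probability $2/3$ and a leaf with probability $1/3$. Give it an even priority in $\mathcal X$ and an odd priority in $\mathcal Y$. Then $h=1$, while $h'=1/2$ is the extinction probability. The identity is an unsound forward simulation that satisfies the first condition.

## 5. Proof of Theorem A(5)

An *old step* from $\mathcal V$ to $\mathcal V'$ is a forward simulation, a TIF or total backward simulation, or the passage to $\mathcal V'=\mathcal V_{\rm FPE}$. The reverse FPE step is already a forward simulation. In each case below we give a property that old steps preserve, that $\mathcal X$ has, and that $\mathcal Y$ lacks. The intermediate systems are arbitrary.

### Nondeterministic systems

Let $F=\{0,1\}\times(-)$. The system $\mathcal X$ has initial state $x_0$ and transitions
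$$x_0\xrightarrow{0}x_0,\qquad x_0\xrightarrow{1}x_1,\qquad x_1\xrightarrow{1}x_1 .$$
The system $\mathcal Y$ has states $y_0,y_1,\dots,y_\infty$, all initial, and transitions
$$y_{n+1}\xrightarrow{0}y_n,\qquad y_\infty\xrightarrow{0}y_\infty,\qquad y_0\xrightarrow{1}y_0 .$$

Put $b(x_0)=Y$ and $b(x_1)=\{y_0\}$. This is a backward simulation. Topologise $Y$ as a sequence converging to $y_\infty$, and take $K_x=b(x)$ and $\pi_x=\mathrm{id}$. For the $0$-loop, use the graph of the continuous predecessor map $y_n\mapsto y_{n+1}$, $y_\infty\mapsto y_\infty$. For the other two transitions, use $\{(y_0,y_0)\}$. This is a compact witness.

Let $W=\mathrm{Tr}(\mathcal X)$, an infinite set. Consider the following property of a system.

> **(Q)** There are finite sets of states $S_0,S_1,\dots$ such that every word of $W$ has a run from an initial state whose $j$-th state lies in $S_j$ for all $j$.

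The system $\mathcal X$ has (Q). The system $\mathcal Y$ does not, because each of its states generates just one word. Each old step preserves (Q):

* **TIF backward simulation $b$.** Take $S'_j=\bigcup_{v\in S_j}b(v)$ and lift the runs by Theorem 2.
* **FPE.** Take $S'_j=\{0,1\}\times S_{j+1}$. A run $v_0\xrightarrow{a_0}v_1\xrightarrow{a_1}\cdots$ gives the run with states $(a_j,v_{j+1})$.
* **Forward simulation $f$.** For each initial $v\in S_0$, choose an initial $v'$ with $v\in f(v')$. These choices form $S'_0$. Given $S'_j$, consider each $v'\in S'_j$, each $v\in S_j\cap f(v')$ and each transition $v\xrightarrow{a}w$ with $w\in S_{j+1}$. Choose $v'\xrightarrow{a}w'$ with $w\in f(w')$. These finitely many states $w'$ form $S'_{j+1}$. Every initial run through the $S_j$ is then matched step by step by an initial run through the $S'_j$.

### Probabilistic systems

Let $T$ be $\mathcal G$ or $\mathcal D$, with a single unary letter. The system $\mathcal X$ starts in $x_0$ with mass $1$ and has transition probabilities
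$$x_0\xrightarrow{1/2}x_0,\qquad x_0\xrightarrow{1/4}x_1,\qquad x_1\xrightarrow{1}x_1 .$$
The system $\mathcal Y$ has one state $y$, with initial mass $1/2$ and a loop of probability $1$.

Put $b(x_0)=\tfrac12\delta_y$ and $b(x_1)=\delta_y$. Both backward simulation conditions hold with equality. The trace masses at $x_0$ and $x_1$ are $1/2$ and $1$, so $b$ is admissible.

For any system $\mathcal V=(V,s,c)$, let $p_j(\mathcal V)=\int\Psi_c^j1\,ds$. This is the mass of $\overline F^{j-1}c\odot\cdots\odot c\odot s$, so $p_j(\mathcal V_{\rm FPE})=p_{j+1}(\mathcal V)$. By (3), a forward or total backward simulation from $\mathcal V$ to $\mathcal V'$ gives $p_j(\mathcal V)\le p_j(\mathcal V')$. Hence old steps preserve the property that $p_j>1/2$ for all $j$. But
$$p_j(\mathcal X)=\tfrac12+2^{-j-1},\qquad p_j(\mathcal Y)=\tfrac12 .$$
This completes the proof of Theorem A. ∎
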